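\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Handel's fixed point theorem: a metric point of view}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Handel's fixed point theorem, in the strong form due to Le Calvez, provides a simple loop of index $1$ for an orientation preserving homeomorphism of the open disk having a family of orbits whose ends are cyclically linked on the boundary. Earlier proofs go through homotopy Brouwer theory or through maximal free brick decompositions. We give a short proof that uses neither, and that quotes no dynamical result other than Franks' lemma. Its starting point is that the disjointness assumption in this lemma can be dropped when the disks are replaced by the balls of a Riemannian metric.
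\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disk of $\C$ and $\S$ for its boundary. For distinct points $a,b\in\S$, let $(a,b)$ be the open arc running counterclockwise from $a$ to $b$. If a homeomorphism $f$ of $\D$ has no fixed point on a positively oriented simple loop $\Gamma:\S\to\D$, the {\it index} $i(f,\Gamma)$ is the winding number of $s\mapsto f(\Gamma(s))-\Gamma(s)$ about $0$. A loop of nonzero index surrounds a fixed point.

Our aim is to give a short proof of the following theorem.

\begin{theorem}\label{th:main}
Let $p\geq3$, and let $\alpha_i,\omega_i$, $i\in\Z/p\Z$, be $2p$ distinct points of $\S$ such that, for each $i$, the arc $(\omega_{i-1},\omega_i)$ contains $\alpha_{i+1}$ and none of the others. Let $f$ be an orientation preserving homeomorphism of $\D$ with the following properties:
\begin{itemize}
\item for each $i$, some point $z_i\in\D$ satisfies
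$$\lim_{k\to-\infty}f^k(z_i)=\alpha_i,\qquad \lim_{k\to+\infty}f^k(z_i)=\omega_i;$$
\item $f$ has a continuous extension to the union of $\D$ and the $2p$ points.
\end{itemize}
Then $i(f,\Gamma)=1$ for some simple loop $\Gamma\subset\D$ avoiding the fixed points of $f$. In particular $f$ has a fixed point.
\end{theorem}

Handel \cite{Ha} obtained the fixed point, for maps extending to the closed disk, by developing homotopy Brouwer theory. An account of his proof is given by Le Roux \cite{LeR}, and Schuback \cite{Sc} has recently recovered several results of that theory by means of transverse foliations. The statement above is due to Le Calvez \cite{LeC1}. His proof was simplified by Xavier \cite{X}, and then again by himself in \cite{LeC2}, which is the work closest to ours. These three proofs begin by constructing translation arcs along the orbits. The arcs are pruned to trees, the trees are thickened to bricks, and the bricks are incorporated into a maximal free brick decomposition. One then has to study the connectedness of the attractors of this decomposition. In \cite{LeC2} the conclusion comes from a Morse theoretical argument on the cuts of a total order on the bricks.

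We keep the idea of that last argument, but do without the constructions that precede it. The new observation is that Franks' lemma holds for overlapping free balls of any Riemannian metric. So there is no need to decompose the complement of the fixed point set: we just cover it, taking the largest free ball about each point. If the metric is complete, every such ball touches its image, and this gives at once the connectedness that we need. The condition at infinity is obtained by modifying the metric with bump functions. Finally, countably many balls suffice, so the dynamical order on them is recorded by a real function, and the contradiction comes from the connectedness of $\R$.

Section \ref{s:rec} fixes the vocabulary and states Franks' lemma, which is extended to balls in Section \ref{s:balls}. Section \ref{s:prelim} contains a lemma that deals with the fixed point set. The metric is built in Section \ref{s:metric} and the theorem is proved in Section \ref{s:proof}. In Section \ref{s:comments} we compare the proof with that of \cite{LeC2}.

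\section{Recurrent homeomorphisms}\label{s:rec}

Throughout the article, $f$ is an orientation preserving homeomorphism of $\D$, and $M$ is the open invariant set of points that are not fixed by $f$.

A set $X\subset\D$ is {\it free} if $f(X)\cap X=\emptyset$. A {\it closed chain} of length $q\geq1$ is a family of sets $(X_j)_{j\in\Z/q\Z}$ such that, for each $j$, there is $k_j\geq1$ with $f^{k_j}(X_j)\cap X_{j+1}\neq\emptyset$. As in \cite{LeC1}, we call $f$ {\it recurrent} if it has a closed chain of pairwise disjoint free open topological disks. We will use the following classical result, known as Franks' lemma (\cite{Fr}; see also \cite[Proposition 2.4]{X}).

\begin{proposition}\label{p:franks}
If $f$ is recurrent, some simple loop $\Gamma\subset M$ satisfies $i(f,\Gamma)=1$.
\end{proposition}

A sequence of subsets of $\D$ {\it converges} to $\zeta\in\S$ if each neighborhood of $\zeta$ in $\C$ contains all but finitely many of them. A path in a set $X\subset\D$ will be allowed to start or to end at a point of $\S$ when this is said explicitly, the rest of the path lying in $X$. By the Jordan curve theorem, if a pair $\{\zeta,\zeta'\}\subset\S$ separates a pair $\{\eta,\eta'\}$ on $\S$, then every path in $\D$ from $\zeta$ to $\zeta'$ meets every path in $\D$ from $\eta$ to $\eta'$.

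\section{Chains of free balls}\label{s:balls}

Consider a Riemannian metric on $M$ and its distance $d$, which is infinite between different components. A {\it ball} is a set $B(c,r)=\{x\in M\mid d(c,x)<r\}$ with $0<r<\infty$. It is open and connected, but need not be a disk.

\begin{proposition}\label{p:balls}
If $f$ has a closed chain of free balls, disjoint or not, then $f$ is recurrent.
\end{proposition}

The proof uses the familiar exchange argument by which one shows that the edges of a Delaunay graph do not cross.

\begin{proof}
Take a closed chain of free balls $B_j=B(c_j,r_j)$, $j\in\Z/q\Z$, with $q$ minimal. Choose points $x_j,y_j\in B_j$ and integers $k_j\geq1$ such that $f^{k_j}(x_j)=y_{j+1}$. Then
\begin{equation}\label{e:private}
x_j\notin B_l\quad\text{and}\quad y_j\notin B_l\qquad\text{if } l\neq j.
\end{equation}
Indeed, if $x_j\in B_l$, then $B_{j+1},\dots,B_l$ is a shorter closed chain, and if $y_j\in B_l$, then so is $B_l,\dots,B_{j-1}$.

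Join $c_j$ to $x_j$ and to $y_j$ by two polygonal paths, each of Riemannian length less than $r_j$. Their union $Y_j$ lies in $B_j$. Suppose that $Y_j$ meets $Y_l$, where $l\neq j$: the path from $c_j$ to some $a\in\{x_j,y_j\}$ meets the path from $c_l$ to some $b\in\{x_l,y_l\}$. Exchanging the final parts of these two paths at a common point, we get
$$d(c_j,b)+d(c_l,a)<r_j+r_l.$$
Hence $b\in B_j$ or $a\in B_l$, contrary to \eqref{e:private}.

Thus the $Y_j$ are pairwise disjoint. Each $Y_j$ contains a simple polygonal arc from $x_j$ to $y_j$, possibly reduced to a point. Thicken these arcs to pairwise disjoint open disks $V_j\subset B_j$. These disks are free and form a closed chain.
\end{proof}

\section{A preliminary lemma}\label{s:prelim}

The next lemma is a local form of the theorem of Brown and Kister \cite{BK} on the invariance of the components of $M$, and the degree argument is adapted from theirs. It plays the role of \cite[Lemma 5.1]{LeC2}.

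\begin{lemma}\label{l:local}
If a connected open set $U\subset\D$ is not free, then no component of $U\cap M$ is free.
\end{lemma}

\begin{proof}
Suppose that a component $V$ is free. Then $V\neq U$, so there is a point $w\in U\cap\partial V$. All points of $U\cap\partial V$ are fixed. Therefore the map $h:U\to\D$, equal to $f$ on $V$ and to the identity on $U\setminus V$, is continuous, and $h^{-1}(w)=\{w\}$. Let $\Delta$ be a Euclidean open disk centered at $w$ with $\overline\Delta\subset U$. Since $w\notin h(\partial\Delta)$, the degree $\deg(h,\Delta,\cdot)$ is constant on a neighborhood $\Delta'\subset\Delta$ of $w$.

Choose $y\in V$ so close to $w$ that $y$ and $f(y)$ belong to $\Delta'$. As $V$ is free, $y$ has no preimage under $h$, so the degree at $y$ is $0$. The point $f(y)$ has exactly two preimages, $y$ and $f(y)$. Near the first, $h=f$. Near the second, $h$ is the identity, because $f(V)$ is open and disjoint from $V$. Since $f$ preserves the orientation, the degree at $f(y)$ is $2$, a contradiction.
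\end{proof}

Taking $U=\D$, we see that every component of $M$ meets its image, and so is invariant.

\section{An adapted metric}\label{s:metric}

\subsection{Critical balls}
Suppose that the Riemannian metric on $M$ is complete. By the Hopf--Rinow theorem, the closure of $B(x,r)$ is the compact path connected set $\overline B(x,r)=\{y\in M\mid d(x,y)\leq r\}$. For $x\in M$, set
$$r(x)=\sup\{r>0\mid B(x,r)\text{ is free}\}.$$
We have $0<r(x)\leq d(x,f(x))<\infty$, the components of $M$ being invariant. Call $B_x=B(x,r(x))$ the {\it critical ball} of $x$. (Enlarging a disk until it touches its image is a classical device of Brouwer theory; it is used in \cite{LeC2} and \cite{X} to produce translation arcs.)

The ball $B_x$ is free, as an increasing union of free sets. On the other hand, the compact sets $\overline B(x,r)\cap f(\overline B(x,r))$, $r>r(x)$, are nested and nonempty, so that
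\begin{equation}\label{e:touch}
\overline{B_x}\cap f(\overline{B_x})\neq\emptyset.
\end{equation}

\subsection{Construction of the metric}
From here on, $f$ satisfies the hypotheses of Theorem \ref{th:main}. We write $z_i^k=f^k(z_i)$ and $O_i=\{z_i^k\mid k\in\Z\}\subset M$.

\begin{proposition}\label{p:metric}
There is a complete Riemannian metric on $M$ such that, for each $i$, the critical ball of $z_i^k$ converges to $\alpha_i$ as $k\to-\infty$ and to $\omega_i$ as $k\to+\infty$.
\end{proposition}

\begin{proof}
Start with any complete Riemannian metric $g_0$ on $M$. Fix $i$ and $\zeta\in\{\alpha_i,\omega_i\}$. Choose inductively radii $\rho_0>\rho_1>\cdots$, tending to $0$ and different from the numbers $|z-\zeta|$, $z\in O_i$, such that each set
$$U_m=\{z\in\D\mid \rho_{m+1}<|z-\zeta|<\rho_m\}$$
contains two consecutive points of $O_i$. We take $\rho_0$ less than half the smallest Euclidean distance between two of the $2p$ points. Each $U_m$ is open, connected and not free, and $U_m\cap O_i$ is finite.

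By Lemma \ref{l:local}, each $z\in U_m\cap O_i$ is the origin of a polygonal path $\gamma_z\subset U_m\cap M$ that passes through some point and through its image. Let $L_m$ be greater than the $g_0$-lengths of these finitely many paths. Choose a smooth function $\chi_m$, with compact support in $U_m\cap M$, that is equal to $L_m$ on all of them.

Do this at each of the $2p$ points $\zeta$. All the sets $U_m$ so obtained are pairwise disjoint and form a locally finite family in $\D$. Let $\chi$ be the sum of all the $\chi_m$, and equip $M$ with the metric
$$g=g_0+d\chi\otimes d\chi.$$
It is complete because $g\geq g_0$, and $\chi$ is $1$-Lipschitz for $g$.

Return to $\zeta$ and let $z\in U_m\cap O_i$. Since $\chi$ is constant on $\gamma_z$, this path has the same length for $g$ as for $g_0$. So $B(z,L_m)$ contains $\gamma_z$ and is not free, whence $B_z\subset B(z,L_m)$. As $\chi(z)=L_m$, it follows that $\chi>0$ on the connected set $B_z$, and therefore $B_z\subset U_m$. When $z$ tends to $\zeta$ along $O_i$, it eventually belongs to some $U_m$, and $m$ tends to infinity. The proposition follows.
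\end{proof}

Fix such a metric, and write $B_i^k$ for the critical ball of $z_i^k$. By \eqref{e:touch}, we can choose a path
$$\delta_i^k\subset\overline{B_i^k}\cup f\bigl(\overline{B_i^k}\bigr)$$
from $z_i^k$ to $z_i^{k+1}$. The continuous extension of $f$ fixes $\alpha_i$ and $\omega_i$, because $f(z_i^k)=z_i^{k+1}$. Hence, for every fixed $n\geq0$,
\begin{equation}\label{e:ends}
\lim_{k\to-\infty}f^n(\delta_i^k)=\alpha_i,\qquad \lim_{k\to+\infty}f^n(\delta_i^k)=\omega_i.
\end{equation}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

In view of Proposition \ref{p:franks}, we assume that $f$ is not recurrent and look for a contradiction.

Let $\B$ be a countable set of critical balls that covers $M$ and includes all the $B_i^k$. Let $\prec$ be the transitive closure of the relation ``$f^n(B)$ meets $B'$ for some $n\geq1$'' on $\B$. By Proposition \ref{p:balls}, we never have $B\prec B$. Choose an injection $\nu:\B\to\{1,2,\dots\}$ and set
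$$u(B)=\sum_{B'\prec B}2^{-\nu(B')}\in[0,1].$$
Then $B\prec B'$ implies $u(B)<u(B')$. The balls being open, it follows that, for $B,B'\in\B$ and $n\geq1$,
\begin{equation}\label{e:lyap}
u(B)<u(B')\quad\text{if } f^n(\overline B)\cap B'\neq\emptyset\ \text{ or }\ f^n(B)\cap\overline{B'}\neq\emptyset.
\end{equation}
In particular $u(B_i^k)$ increases with $k$.

For $t\in\R$, define three open subsets of $M$, where $B$ ranges over $\B$:
$$A_t=\bigcup_{u(B)>t}f^2(B),\qquad W_t^+=\bigcup_{u(B)>t}\ \bigcup_{n\in\Z}f^n(B),\qquad W_t^-=\bigcup_{u(B)<t}\ \bigcup_{n\in\Z}f^n(B).$$
The sets $W_t^\pm$ are invariant, and $W_t^+$ is the union of the iterates of $A_t$.

\begin{lemma}\label{l:basic}
For $t\in\R$ and $B\in\B$, the following hold:
\begin{enumerate}
\item if $u(B)>t$, then $f^n(\overline B)\subset A_t$ for all $n\geq3$;
\item if $u(B)\leq t$, then $f^n(\overline B)\subset M\setminus A_t$ for all $n\leq1$;
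\item $M\setminus A_t\subset W_t^-$;
\item every component of $W_t^+$ is invariant, and its intersection with $A_t$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every point of $f^{n-2}(\overline B)$ lies in some $B'\in\B$, and $u(B')>t$ by \eqref{e:lyap}.

(2) If $f^n(\overline B)$ meets $f^2(B')$, then $f^{2-n}(B')$ meets $\overline B$, and $u(B')<t$ by \eqref{e:lyap}.

(3) Let $x\in M\setminus A_t$, and take $B',B''\in\B$ containing $f^{-2}(x)$ and $f^{-3}(x)$ respectively. Then $u(B'')<u(B')\leq t$.

(4) If $u(B)>t$, the set $f^2(B)\cup f^3(\overline B)$ lies in $A_t$ by (1) and is connected by \eqref{e:touch}. So every $x\in A_t$ lies in the same component of $A_t$ as $f(x)$. Applying powers of $f$, we see that every $x\in W_t^+$ lies in the same component of $W_t^+$ as $f(x)$. Now let $x,y\in A_t$ be joined by a path $\sigma\subset W_t^+$. By (1) and compactness, $f^n(\sigma)\subset A_t$ for large $n$. Hence $x$, $f^n(x)$, $f^n(y)$ and $y$ belong to the same component of $A_t$.
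\end{proof}

Assertions (1) and (2) give in particular
\begin{equation}\label{e:tails}
f^3(\delta_i^k)\subset A_t\ \text{ if } u(B_i^k)>t,\qquad \delta_i^k\subset M\setminus A_t\ \text{ if } u(B_i^k)\leq t.
\end{equation}

For $i\in\Z/p\Z$ and for each sign, set
$$T_i^\pm=\{t\in\R\mid \text{some path in } W_t^\pm \text{ joins a point of } O_i \text{ to a point of } O_{i+1}\}.$$
These sets are open, because such a path is covered by finitely many of the sets $f^n(B)$ that define $W_t^\pm$.

Since $p\geq3$, the six points $\alpha_i,\omega_{i-1},\alpha_{i+1},\omega_i,\alpha_{i+2},\omega_{i+1}$ are distinct, and they lie on $\S$ in this order. Thus $\{\omega_i,\omega_{i+1}\}$ separates $\{\alpha_{i+1},\alpha_{i+2}\}$, and $\{\alpha_i,\omega_i\}$ separates $\{\alpha_{i+1},\omega_{i+1}\}$. Each of these two facts yields a lemma.

\begin{lemma}\label{l:disjoint}
For every $i$, we have $T_i^+\cap T_{i+1}^-=\emptyset$.
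\end{lemma}

\begin{proof}
Suppose that $t$ belongs to both sets. Let $\sigma\subset W_t^+$ join $O_i$ to $O_{i+1}$. By Lemma \ref{l:basic}(1), $f^n(\sigma)\subset A_t$ for all large $n$. So, for $j\in\{i,i+1\}$ and all large $k$, we have $z_j^k\in A_t$, which forces $u(B_j^k)>t$ by \eqref{e:tails}. Take $n$ large and extend $f^n(\sigma)$ at both ends by the successive paths $f^3(\delta_j^k)$. By \eqref{e:ends} and \eqref{e:tails}, we obtain a path in $A_t$ from $\omega_i$ to $\omega_{i+1}$.

Let $\sigma'\subset W_t^-$ join $O_{i+1}$ to $O_{i+2}$. By Lemma \ref{l:basic}(2), $f^{-n}(\sigma')\subset M\setminus A_t$ for all large $n$. So, for $j\in\{i+1,i+2\}$ and all sufficiently negative $k$, we have $z_j^{k+3}\notin A_t$, which forces $u(B_j^k)\leq t$. Extending $f^{-n}(\sigma')$ by the paths $\delta_j^k$, we obtain a path in $M\setminus A_t$ from $\alpha_{i+1}$ to $\alpha_{i+2}$.

These two paths must meet, which is impossible.
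\end{proof}

\begin{lemma}\label{l:cover}
For every $i$, we have $T_i^+\cup T_i^-=\R$.
\end{lemma}

\begin{proof}
Fix $t$. For $j\in\Z/p\Z$, let $C_j^\pm$ be the union of the components of $W_t^\pm$ that meet $O_j$; it is an open set, possibly empty. Put
$$E_j=(C_j^+\cap A_t)\cup(C_j^-\setminus A_t).$$
The set $E_j$ contains $C_j^+\cap C_j^-$. Since $A_t\subset W_t^+$ and $M\setminus A_t\subset W_t^-$, it also contains every path that meets $O_j$ and lies either in $A_t$ or in $M\setminus A_t$.

We claim that there is a path in $E_j$ from $\alpha_j$ to $\omega_j$. If $u(B_j^k)\leq t$ for all $k$, concatenate the $\delta_j^k$; if $u(B_j^k)>t$ for all $k$, concatenate the $f^3(\delta_j^k)$. In both cases the claim follows from \eqref{e:ends} and \eqref{e:tails}.

In the remaining case, there is $l$ such that $u(B_j^{l-1})\leq t<u(B_j^l)$. The $\delta_j^k$, $k<l$, form a path in $M\setminus A_t$ from $\alpha_j$ to $a=z_j^l$. The $f^3(\delta_j^k)$, $k\geq l$, form a path in $A_t$ from $b=z_j^{l+3}$ to $\omega_j$. Both lie in $E_j$, so we only have to join $a$ to $b$ in $E_j$. By Lemma \ref{l:basic}(4), $C_j^+$ is a single component of $W_t^+$ and contains $O_j$. Take a path $\sigma:[0,1]\to C_j^+$ from $a$ to $b$, and let $s=\inf\sigma^{-1}(A_t)$. As $A_t$ is open and $a\notin A_t$, the set $\sigma([0,s])$ lies in $M\setminus A_t$, hence in $C_j^-$. As $C_j^-$ is open, there is $s'>s$ such that
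$$\sigma(s')\in A_t\quad\text{and}\quad\sigma([0,s'])\subset C_j^+\cap C_j^-\subset E_j.$$
Finally, $\sigma(s')$ can be joined to $b$ in the open set $C_j^+\cap A_t\subset E_j$, which is connected by Lemma \ref{l:basic}(4). This proves the claim.

The paths obtained for $j=i$ and $j=i+1$ must meet, so there is a point $x\in E_i\cap E_{i+1}$. If $x\in A_t$, then $x\in C_i^+\cap C_{i+1}^+$ and $t\in T_i^+$. Otherwise $x\in C_i^-\cap C_{i+1}^-$ and $t\in T_i^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemmas \ref{l:disjoint} and \ref{l:cover},
$$T_i^+\subset\R\setminus T_{i+1}^-\subset T_{i+1}^+\qquad\text{for every } i\in\Z/p\Z.$$
Going once around $\Z/p\Z$ shows that all these inclusions are equalities. Hence $T_0^+=\R\setminus T_1^-$ is both open and closed in $\R$. It contains $0$, because $W_t^-$ is empty for $t=0$. It does not contain $1$, because $W_t^+$ is empty for $t=1$. This contradiction shows that $f$ is recurrent, and Proposition \ref{p:franks} provides the loop.
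\end{proof}

\section{Comments on the proof}\label{s:comments}

\subsection{Balls and bricks}
The strategy of Section \ref{s:proof} is Le Calvez's: sweep the disk by a monotone family of attractors, and ask whether the ends $\omega_i$ are connected inside the attractor or the ends $\alpha_i$ outside it. Lemmas \ref{l:disjoint} and \ref{l:cover} correspond to the alternative of \cite[Lemma 7.3]{LeC2}, and the claim in the proof of Lemma \ref{l:cover} to \cite[Proposition 4.4 and Lemma 7.1]{LeC2}. The function $u$, which is the usual way of representing a countable order by real numbers, replaces the total order and its cuts.

The saving comes from allowing the free sets to overlap. A brick can be stopped by its neighbors before it reaches its own image. This is why the earlier proofs need maximal decompositions, followed by a connectedness result for their attractors or, in \cite{LeC2}, by a study of singular bricks. A ball is stopped only by its image, and \eqref{e:touch} takes the place of all this. For the same reason, the paths $\delta_i^k$ may cross themselves and each other in any way, so that no translation arcs or trees are needed.

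Some restriction on the free sets is necessary in Proposition \ref{p:balls}. For the translation $(x,y)\mapsto(x+1,y)$ of the plane, which is not recurrent, thin strips around the lines $x=0$ and $x=y$ form a closed chain of two free disks.

\subsection{The hypotheses}
The continuous extension of $f$ is used only in \eqref{e:ends}. We never assume that $f^{-1}$ extends continuously: the shift by $f^2$ in the definition of $A_t$ is there so that only forward iterates of the $\delta_i^k$ occur in \eqref{e:tails}. The cyclic order of the $2p$ distinct points enters only through the two separation properties stated before Lemma \ref{l:disjoint}, so the proof applies to every configuration that has these two properties.

\end{document}
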